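\documentclass[reqno]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbf F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POmega}{\mathrm{P\Omega}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\newcommand{\PGammaU}{\mathrm{P\Gamma U}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}

\title[Conjugacy classes of primitive groups]{A simpler proof of the Garzoni--Gill bound on the number of conjugacy classes of a primitive group}
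\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garzoni and Gill showed that a primitive group of degree $n$ with nonabelian socle has fewer than $n/2$ conjugacy classes, and $O(n^\delta)$ of them with $\delta<1$, unless it arises from an explicit list of almost simple groups. We give a simpler proof, which needs no machine computation. It rests on one inequality for simple groups, in which outer automorphisms are controlled by counting commuting pairs coset by coset.
\end{abstract}

\maketitle

\section{Introduction}

We write $k(G)$ for the number of conjugacy classes of a finite group $G$. Garzoni and Gill \cite{GG} compared $k(G)$ with the degree of $G$, for $G$ primitive with nonabelian socle. The aim of this paper is to simplify the proof of their theorem.

Two families of almost simple primitive groups behave differently from the rest.
\begin{enumerate}
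\item[(A)] $A_d$ and $S_d$, with $d\geq 5$, acting on the $j$-subsets of $\{1,\ldots,d\}$, where $1\leq j<d/2$.
\item[(B)] The almost simple groups between $\PSL_d(q)$ and $\PGammaL_d(q)$, acting on the $1$-subspaces of $\F_q^d$.
\end{enumerate}
We call an almost simple primitive group \emph{standard} if it is permutation isomorphic to one of these.

\begin{theorem}[Garzoni--Gill]\label{t:main}
There is an absolute constant $\delta<1$ such that every primitive group $G$ of degree $n$ with socle $S^r$, where $S$ is nonabelian simple and $r\geq1$, satisfies one of the following.
\begin{enumerate}
\item $k(G)<n/2$ and $k(G)=O(n^\delta)$.
\item There is an almost simple primitive group $A$, of degree $m$ and socle $S$, such that $G\leq A\wr S_r$ in product action on $n=m^r$ points, and either
\begin{itemize}
\item[(i)] the action of $A$ is equivalent to one in Table~\ref{tab:main}, and $k(G)<n^{1.31}$; or
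\item[(ii)] $A$ is standard, and $k(G)<n^{1.9}$ if it is of type \textup{(B)}.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{ccc|ccc}
\hline
$A$ & $m$ & $k(A)$ & $A$ & $m$ & $k(A)$\\
\hline
$M_{11}$ & 11, 12 & 10 & $\Sp_8(2)$ & 120, 136 & 81\\
$M_{12}$ & 12, 12 & 15 & $\SO_8^+(2)$ & 120 & 67\\
$M_{22}$ & 22 & 12 & $\Sp_6(2)$ & 28, 36 & 30\\
$M_{22}.2$ & 22 & 21 & $\PSp_4(3)\cong\SU_4(2)$ & 27, 36, 40, 40 & 20\\
$M_{23}$ & 23 & 17 & $\PSp_4(3).2$ & 27, 36, 40, 40, 45 & 25\\
$M_{24}$ & 24 & 26 & $\PSU_4(3).(2\times2)$ & 112 & 59\\
$A_7$ & 15, 15 & 9 & $\PGammaU_4(3)$ & 112 & 61\\
$S_8$ & 35 & 22 & $\SU_3(3)$ & 28 & 14\\
$\PSL_2(11)$ & 11, 11 & 8 & $\SU_3(3).2$ & 28 & 16\\
$\SO_8^-(2)$ & 119 & 60 & & &\\
\hline
\end{tabular}
\medskip
\caption{The actions in Theorem~\ref{t:main}(2)(i). A repeated degree stands for inequivalent actions. The group $\PSU_4(3).(2\times2)$ is $U_4(3).(2^2)_{122}$ in Atlas notation.}\label{tab:main}
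\end{table}

We deduce Theorem~\ref{t:main} from a statement about simple groups. For finite groups $N\leq D$, put
\[
\kappa(N,D)=\max\{k(B): N\leq B\leq D\}.
\]
For $S$ nonabelian simple, put $\kappa(S)=\kappa(S,\Aut(S))$. Let $\mu(S)$ be the smallest among $|S|^{1/2}$ and the degrees of the nonstandard primitive groups with socle $S$.

\begin{theorem}\label{t:simple}
For nonabelian finite simple groups $S$ we have $\kappa(S)=O(\mu(S)^{3/4})$. Moreover
\begin{equation}\label{e:key}
2\kappa(S)<\mu(S),
\end{equation}
unless $S$ is one of the twenty groups in Table~\ref{tab:small}.
\end{theorem}

\subsection{Context}
Kov\'acs--Robinson \cite{KR} gave an exponential bound for the class number of a permutation group in terms of its degree. This was improved by Liebeck--Pyber \cite{LP}, Mar\'oti \cite{Ma} and Garonzi--Mar\'oti \cite{GM}. Mar\'oti \cite{Ma} also showed that a primitive group of degree $n$ has no more classes than $S_n$. A question on wreath products raised in \cite{GG} was later studied by Hung--Mar\'oti--Mart\'inez Madrid \cite{HMM}. The only earlier proof of Theorem~\ref{t:main} that we know is the one in \cite{GG}.

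We keep the outline of that proof. Class numbers, bounded by Gallagher's inequality \cite{Ga} and the work of Fulman--Guralnick \cite{FG}, are compared with minimal degrees, and wreath products are treated along a normal series. The savings are of three kinds.

First, \cite{GG} bounds $k(A)$ for primitive $A$, and then needs four further lemmas to deal with the subgroups of $A$, which may be imprimitive, and with diagonal actions. Inequality \eqref{e:key} covers all of these at once. The remark that a bound in terms of the minimal degree gives one in terms of $|S|^{1/2}$ already appears in \cite[Section 3]{GG}.

Second, the GAP and Magma computations of \cite{GG} are replaced by Lemma~\ref{l:pairs} and quoted class numbers. That lemma is a symmetric form of Gallagher's argument; compare \cite[Lemmas 2.2 and 2.3]{FG}. We apply it by counting the characteristic polynomials fixed by an outer automorphism. This extends an idea used in \cite{GG} for the groups $\PGammaU_3(16)$ and $\PGammaU_4(16)$.

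Third, for alternating groups a two-step induction replaces the Stirling estimates and the computer check up to degree $20$.

The proof still depends on the classification of finite simple groups, and it still includes a finite check against published data. The numbers needed for that check are displayed in Tables~\ref{tab:families}--\ref{tab:small}.

Section~\ref{s:as} contains the proof of Theorem~\ref{t:simple}, and Section~\ref{s:general} that of Theorem~\ref{t:main}. Section~\ref{s:comments} records two consequences of the argument.

\section{Almost simple groups}\label{s:as}

\subsection{Some preliminary results and notation}

\begin{lemma}\label{l:pairs}
Let $N$ be a normal subgroup of a finite group $G$, and let $Q=G/N$. For $x\in Q$, let $\fix(x)$ be the number of conjugacy classes of $N$ fixed by $x$. Then
\[
k(G)\leq\frac1{|Q|}\sum_{\substack{x,y\in Q\\ xy=yx}}\min\{\fix(x),\fix(y)\}.
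\]
\end{lemma}

\begin{proof}
The group $G$ has $|G|\,k(G)$ commuting pairs. For cosets $x,y\in Q$, let $C(x,y)$ be the number of these lying in $x\times y$. It is zero unless $xy=yx$. For $g\in x$, the set $C_G(g)\cap y$ is empty or a coset of $C_N(g)$, so $C(x,y)\leq C(x,1)$. For $h\in N$, the set $C_G(h)\cap x$ has $|C_N(h)|$ elements if $x$ fixes the class $h^N$, and is empty otherwise. Hence $C(x,1)=|N|\,\fix(x)$. By symmetry we also have $C(x,y)\leq|N|\,\fix(y)$. Now sum over $x,y$ and divide by $|G|$.
\end{proof}

Since $Q$ has $|Q|\,k(Q)$ commuting pairs, we obtain the following inequalities, the first of which is Gallagher's:
\begin{align}
k(G)&\leq k(N)\,k(Q),\label{e:gal}\\
k(G)&\leq \textstyle\sum_{x\in Q}\fix(x),\label{e:sum}\\
k(G)&\leq s\,k(Q)+(k(N)-s)/|Q|\quad\text{if $\fix(x)\leq s$ for all $x\neq1$.}\label{e:s}
\end{align}
Suppose also that $|D:N|=4$, and that the four values of $\fix$ on $D/N$ are at most $a,b,c,c$, where $a\geq b\geq c$. Applying the lemma to each subgroup of $D/N$ gives
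\begin{equation}\label{e:four}
\kappa(N,D)\leq\max\Big\{a,\ \frac{a+3b}2,\ \frac{a+3b+12c}4\Big\}.
\end{equation}

From now on $S$ is a nonabelian simple group. Let $\omega(S)\leq|\Out(S)|$ be the largest class number of a subgroup of $\Out(S)$. By \eqref{e:gal},
\[
\kappa(S)\leq\omega(S)\,k(S).
\]
Let $P(S)$ be the least index of a proper subgroup of $S$. For groups of Lie type, its values are in \cite[Table 4]{GMPS}. A theorem of Lev \cite{Lev} gives $P(S)\leq|S|^{1/2}$, and the socle of a primitive group is transitive. Therefore
\[
\mu(S)\geq P(S).
\]
By \emph{the Atlas} we mean \cite{ATLAS}, together with its supplement \cite{Lib} for the class numbers of noncyclic extensions.

\subsection{Sporadic groups}

\begin{lemma}\label{l:spor}
Inequality \eqref{e:key} holds for every sporadic group other than the five Mathieu groups.
\end{lemma}

\begin{proof}
The Atlas gives $2|\Out(S)|\,k(S)<P(S)$. The closest cases are $J_2$ and $HS$, where this reads $84<100$ and $96<100$.
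\end{proof}

\subsection{Alternating groups}

\begin{lemma}\label{l:alt}
If $S=A_d$ with $d\geq9$, then \eqref{e:key} holds, and $\kappa(S)=O(\mu(S)^{3/4})$.
\end{lemma}

\begin{proof}
Put $b_d=\binom d{\lfloor d/2\rfloor}$. By \cite[Theorem 5.2A]{DM}, a subgroup $H$ of $A_d$ of index less than $b_d/2$ lies between the pointwise and setwise stabilizers of a set $\Delta$ with $|\Delta|<d/2$. The complement of $\Delta$ is then the largest orbit of $H$, so the normalizer of $H$ preserves $\Delta$. Applying this to the intersection of $S$ with a point stabilizer, we see that a primitive group with socle $S$ and degree less than $b_d/2$ is standard. Also $(b_d/2)^2\leq4^{d-1}\leq d!/2$. Hence $\mu(S)\geq b_d/2$.

We have $k(A_d)<k(S_d)$ by \cite[Corollary 2.7]{FG}, so $\kappa(S)$ is the partition number $p(d)$. Recall that $p(d)\leq p(d-1)+p(d-2)$. Indeed, if a partition has a part $1$ we delete it, and otherwise we replace a smallest part $a$ by $a-2$ parts equal to $1$; both maps are injective. On the other hand, Pascal's rule gives $b_d\geq b_{d-1}+b_{d-2}$. Since $4p(9)=120<b_9$ and $4p(10)=168<b_{10}$, induction yields $4p(d)<b_d$, which proves \eqref{e:key}.

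The same recurrence gives $p(d)=O(1.62^d)$. As $1.62<2^{3/4}$ and $b_d\geq2^d/(d+1)$, the second assertion follows.
\end{proof}

\subsection{Groups of Lie type}
In this subsection $S$ is of Lie type over $\F_q$, where $q=p^f$, and $\ell$ is its untwisted rank. We quote the following from \cite[Corollary 1.2, Corollary 3.7 and Proposition 3.10]{FG}.

\begin{theorem}[Fulman--Guralnick]\label{t:fg}
Put $c_q=\min\{15.2,\,1+30/q\}$. Then $k(S)\leq c_qq^\ell$ and $\kappa(S)\leq100q^\ell$. Moreover
\[
(d,q-1)\,k(\PSL_d(q))\leq(q+5)q^{d-2}\qquad\text{and}\qquad k(\SU_d(q))\leq8.26\,q^{d-1}.
\]
\end{theorem}

In small rank we use exact counts. We have $k({}^2B_2(q))=q+3$ by \cite{Su} and $k({}^2G_2(q))=q+8$ by \cite{Wa}. Writing $z$ for the order of the group of outer diagonal automorphisms, \cite{Mac,En,Sr} give the following.
\begin{equation}\label{e:counts}
\begin{array}{lll}
S & k(S)\text{ when }z=1\quad & \text{upper bound for }z\,k(S)\\ \hline
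\PSL_3(q) & q^2+q & q^2+q+10\\
\PSU_3(q)\quad & q^2+q+2 & q^2+q+12\\
\PSp_4(q) & q^2+2q+3 & q^2+6q+13\\
\PSL_4(q) & q^3+q^2+q & q^3+q^2+5q+21\\
\PSU_4(q) & q^3+q^2+3q+2\quad & q^3+q^2+7q+23
\end{array}
\end{equation}

For linear groups the minimal degree belongs to a standard action, so we need a better bound for $\mu(S)$. Let $\binom d2_q$ denote the number of $2$-subspaces of $\F_q^d$.

\begin{lemma}\label{l:degree}
Let $S=\PSL_d(q)$. Then
\[
\mu(S)\geq
\begin{cases}
(q^3-q)^{1/2}/(2,q-1)&\text{if $d=2$ and $q\geq16$,}\\
(q+1)(q^2+q+1)&\text{if $d=3$ and $q\geq5$,}\\
\binom d2_q&\text{if $d\geq4$ and $(d,q)\neq(4,2),(4,3)$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Each of these numbers is at most $|S|^{1/2}$. Let $A$ be a nonstandard primitive group with socle $S$ and point stabilizer $M$. Its degree is $|S:H|$, where $H=M\cap S$.

Suppose that $H$ is reducible. If its only nonzero proper invariant subspace were a point or a hyperplane, then $M$, which normalizes $H$, would lie in $\PGammaL_d(q)$ and fix that subspace. This would make $A=SM$ standard. Thus, for $d=2$, the group $H$ fixes two points and $|S:H|\geq q(q+1)$. For $d\geq3$, taking a sum or an intersection of invariant subspaces if necessary, we find that $H$ fixes either a $j$-subspace with $2\leq j\leq d-2$, or both a point and a hyperplane. In these cases $|S:H|$ is at least $\binom d2_q$ or $(q+1)\binom d2_q$ respectively.

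Suppose that $H$ is irreducible. For $d\leq5$ the bound follows from the lists of maximal subgroups of $S$ in \cite[Chapter 8]{BHR}. For instance, when $d=2$ they give $|H|\leq\max\{2(q+1),\,60,\,q^{1/2}(q-1)\}\leq(q^3-q)^{1/2}$. For $d\geq6$, the main theorem of \cite{Ka} shows that either $|S:H|>q^{(d-1)(d-2)/2}$ or $H$ normalizes $\PSp_d(q)$. In the latter case $|H|<q^{d(d+1)/2}$, while $|S|>q^{d^2-3}$. Either way $|S:H|>q^{2d-2}>\binom d2_q$.
\end{proof}

The next two lemmas deal with groups for which $\omega(S)k(S)$ is too crude a bound. In both, the point is that a field or graph automorphism fixes few characteristic polynomials.

\begin{lemma}\label{l:psl2}
Let $S=\PSL_2(q)$. Then $k(N)\leq q+2$ for $N\in\{S,\PGL_2(q)\}$. If $q=16$ or $q\geq23$, then \eqref{e:key} holds.
\end{lemma}

\begin{proof}
Consider the class function $\tau=\mathrm{tr}^2/\det$ from $N$ to $\F_q$. For $q$ even it separates the classes, except that two have $\tau=0$. For $q$ odd it separates the classes with $\tau\neq0,4$, and there are four other classes. Hence at most $|X|+2$ classes have $\tau\in X$, for any $X\subseteq\F_q$. In particular $k(N)\leq q+2$.

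Let $S\leq B\leq\Aut(S)$, put $N=B\cap\PGL_2(q)$, and let $e=|B:N|\leq f$. If a nontrivial element of $B/N$ fixes a class of $N$, then the value of $\tau$ on that class lies in a proper subfield determined by the element. So \eqref{e:s} applies with $s=\sqrt q+2$, and
\[
k(B)\leq e(\sqrt q+2)+(q-\sqrt q)/e.
\]
This is convex in $e$, so it is largest at $e=1$ or $e=f$. For the stated $q$, both values are less than half the bound in Lemma~\ref{l:degree}. The closest cases are $q=16,23,25,27$, where the comparisons are $27<31.9$, $25<27.5$, $27<31.2$ and $29<35$.
\end{proof}

\begin{lemma}\label{l:poly}
Inequality \eqref{e:key} holds for $\PSL_3(8)$, $\PSU_3(9)$, $\PSU_3(16)$, $\Sp_4(8)$ and $\Sp_4(16)$, and for $\PSL_4(q)$ and $\PSU_4(q)$ with $q\in\{4,8,16\}$.
\end{lemma}

\begin{proof}
Here $z=1$, so $S$ is a matrix group, of dimension $d$ say, and $|\Out(S)|=2f$. It has $q^\ell$ semisimple classes. These are distinguished by their characteristic polynomials, that is, by the traces $a_i$ on the exterior powers of the natural module. We claim that $1\neq x\in\Out(S)$ fixes at most $q^{\ell-1}$ of them.

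In the linear case the classes are labelled by $(a_1,\ldots,a_{d-1})\in\F_q^\ell$. A field automorphism acts on each coordinate, and fixes at most $q^{\ell/2}$ labels. Any other $x$ also reverses the coordinates, so in a fixed label $a_1$ determines $a_{d-1}$.

In the unitary case the labels are $a_1\in\F_{q^2}$ and, if $d=4$, $a_2\in\F_q$. Here $x$ acts as a nontrivial automorphism of $\F_{q^2}$, which leaves at most $q$ choices for $a_1$.

In the symplectic case the labels are $(a_1,a_2)\in\F_q^2$. The exceptional automorphism generates $\Out(S)$ and acts as $(a_1,a_2)\mapsto(a_2,a_1^2)$. Its even powers are field automorphisms, and in a label fixed by an odd power $a_2$ determines $a_1$. The claim follows.

By \eqref{e:counts}, at most $3q^{\ell-1}$ classes are not semisimple. So $\fix(x)\leq4q^{\ell-1}$ for $x\neq1$, and \eqref{e:sum} gives
\[
\kappa(S)\leq(q+3)q^{\ell-1}+(2f-1)\cdot4q^{\ell-1}=(q+8f-1)q^{\ell-1}.
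\]
For $q=8,9,16$ we have $q+8f-1<q^2/2$, while $\mu(S)>q^{\ell+1}$ by Lemma~\ref{l:degree} and the values of $P(S)$. This proves \eqref{e:key} for these $q$.

Let $q=4$. The three nontrivial outer automorphisms fix $16,8,8$ labels for $\PSL_4(4)$, and $16,4,4$ labels for $\PSU_4(4)$. These groups have $20$ and $30$ nonsemisimple classes respectively. In both cases the values of $\fix$ are therefore at most $94,46,34,34$. By \eqref{e:four} we get $\kappa(S)\leq160$, whereas $\mu(S)\geq325$.
\end{proof}

All other groups are handled by comparing upper and lower bounds directly.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
$S$ & $\omega(S)k(S)\leq$ & $\mu(S)\geq$ & left over\\
\hline
$\PSL_3(q)$ & $2f(q^2+q+10)$ & $(q+1)(q^2+q+1)$ & $q\leq4$; $q=8$\\
$\PSL_4(q)$ & $2f(q^3+q^2+5q+21)$ & $(q^2+1)(q^2+q+1)$ & $q\leq4$; $q=8,16$\\
$\PSL_d(q)$, $d\geq5$ & $2f(q+5)q^{d-2}$ & $\binom d2_q$ & $(d,q)=(5,2)$\\
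$\PSU_3(q)$ & $2f(q^2+q+12)$ & $q^3+1$ & $q\leq5$; $q=8,9,16$\\
$\PSU_4(q)$ & $2f(q^3+q^2+7q+23)$ & $(q+1)(q^3+1)$ & $q\leq5$; $q=8,16$\\
$\PSU_d(q)$, $d\geq5$ & $16.52f(d,q+1)q^{d-1}$ & $q^{2d-3}$ & $d=5$, $q\leq4$; $d=6,7$, $q=2$\\
$\PSp_4(q)$, $q\geq4$ & $2f(q^2+2q+3)$ & $(q+1)(q^2+1)$ & $q=4,8,16$\\
$\Sp_{2\ell}(2)$, $\ell\geq3$ & $15.2\cdot2^\ell$ & $2^{\ell-1}(2^\ell-1)$ & $\ell\leq5$\\
$\PSp_{2\ell}(q)$, $\Omega_{2\ell+1}(q)$, $\ell,q\geq3$ & $(2,q-1)fc_qq^\ell$ & $q^\ell(q^\ell-1)/(q-1)$ & $(\ell,q)=(3,3),(3,4),(4,3)$\\
$\POmega^\pm_{2\ell}(q)$, $\ell\geq4$ & $gfc_qq^\ell$ & $(q^\ell+1)(q^{\ell-1}-1)/(q-1)$ & $\ell=4$, $q\leq5$; $\Omega_8^+(8)$;\\
 & & & $(\ell,q)=(5,2),(5,3),(6,2)$\\
${}^2B_2(q)$ & $f(q+3)$ & $q^2+1$ & $q=8$\\
${}^2G_2(q)$, $q\geq27$ & $f(q+8)$ & $q^3+1$ & none\\
\hline
\end{tabular}
\medskip
\caption{Families of Lie type. Here $g=5$ for $q$ odd, $g=3$ for $\Omega_8^+(q)$ with $q$ even, and $g=2$ otherwise. The third column is not claimed for $\PSL_3(q)$ with $q\leq4$, for $\PSL_4(q)$ with $q\leq3$, or for $\PSU_3(5)$.}\label{tab:families}
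\end{table}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll|lll|lll}
\hline
$S$ & $\kappa\leq$ & $\mu\geq$ & $S$ & $\kappa\leq$ & $\mu\geq$ & $S$ & $\kappa\leq$ & $\mu\geq$\\
\hline
$\PSL_2(8)$ & $11$ & $22.4$ & $\PSU_5(3)$ & $2\cdot150$ & $2440$ & $\POmega_8^+(3)$ & $538$ & $1080$\\
$\PSL_2(13)$ & $15$ & $33$ & $\PSU_5(4)$ & $20\cdot83$ & $17425$ & $\POmega_8^-(3)$ & $4\cdot112$ & $1066$\\
$\PSL_2(17)$ & $19$ & $49$ & $\PSU_6(2)$ & $6\cdot46$ & $672$ & $\Omega_8^\pm(4)$ & $6\cdot405$ & $5397$\\
$\PSL_2(19)$ & $21$ & $57$ & $\PSU_7(2)$ & $2\cdot239$ & $2709$ & $\POmega_8^\pm(5)$ & $5\cdot660$ & $19406$\\
$\PSL_3(3)$ & $2\cdot12$ & $52$ & $\Sp_4(4)$ & $30$ & $85$ & $\Omega_8^+(8)$ & $9\cdot4901$ & $300105$\\
$\PSL_4(3)$ & $56$ & $117$ & $\PSp_6(3)$ & $2\cdot74$ & $364$ & $\Omega_{10}^\pm(2)$ & $2\cdot115$ & $495$\\
$\PSL_5(2)$ & $2\cdot27$ & $155$ & $\Sp_6(4)$ & $2\cdot120$ & $1365$ & $\POmega_{10}^\pm(3)$ & $5\cdot445$ & $9760$\\
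$\PSU_3(4)$ & $22$ & $65$ & $\PSp_8(3)$ & $2\cdot528$ & $3280$ & $\Omega_{12}^\pm(2)$ & $2\cdot271$ & $2015$\\
$\PSU_3(8)$ & $9\cdot28$ & $513$ & $\Sp_{10}(2)$ & $1\cdot198$ & $496$ & ${}^2B_2(8)$ & $17$ & $65$\\
$\PSU_4(5)$ & $346$ & $756$ & $\Omega_7(3)$ & $2\cdot58$ & $351$ & $G_2(q)$, $q=3,4,5$ & $2\cdot44$ & $351$\\
$\PSU_5(2)$ & $47$ & $165$ & $\Omega_9(3)$ & $2\cdot591$ & $3240$ & ${}^3D_4(2)$, ${}^2F_4(2)'$ & $3\cdot35$ & $819$\\
\hline
\end{tabular}
\medskip
\caption{Individual groups satisfying \eqref{e:key}. In a product, the first factor bounds $\omega(S)$ and the second bounds $k(S)$.}\label{tab:left}
\end{table}

\begin{lemma}\label{l:lie}
For $S$ of Lie type, $\kappa(S)=O(\mu(S)^{3/4})$, and \eqref{e:key} holds unless $S$ is isomorphic to a group in Table~\ref{tab:small}.
\end{lemma}

\begin{proof}
\textbf{The families.} The second column of Table~\ref{tab:families} comes from Theorem~\ref{t:fg} and the exact counts above. We use $\omega(S)\leq|\Out(S)|$, except for $\POmega_{2\ell}^\pm(q)$. For that family, $\Out(S)$ has a normal subgroup with cyclic quotient of order $f$ which embeds in $S_4$, $S_3$ or $S_2$, according as $g=5$, $3$ or $2$. So $\omega(S)\leq gf$ by \eqref{e:gal}. The third column comes from Lemma~\ref{l:degree} and the values of $P(S)$.

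Twice the second column is smaller than the third, except for the parameters in the last column. This is elementary to check, since the ratio of the two bounds grows at least like $q/f$, and exponentially with the rank. The closest cases include $\PSp_4(9)$, $\PSU_4(9)$ and $\PSL_3(16)$, where we get $816<820$, $7168<7300$ and $4512<4641$.

For the exceptional groups not in that table we use $\kappa(S)\leq100q^\ell$. The value of $P(S)$ exceeds $q^5$ for $G_2(q)$ with $q\geq5$, and $q^9$ for ${}^3D_4(q)$. It exceeds $q^{10}$ for ${}^2F_4(q)$ with $q\geq8$, and $q^{\ell+8}$ for the other types. This leaves over $G_2(3)$, $G_2(4)$, $G_2(5)$, ${}^3D_4(2)$ and ${}^2F_4(2)'$.

These bounds also give the asymptotic statement. For ${}^2B_2(q)$ and ${}^2G_2(q)$ it is visible in Table~\ref{tab:families}. In every other family, including $\PSL_2(q)$, our lower bound for $\mu(S)$ is at least an absolute constant times $q^{4\ell/3}$, while $\kappa(S)\leq100q^\ell$.

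\textbf{The groups left over.} After Lemmas~\ref{l:psl2} and~\ref{l:poly}, every remaining group is in Table~\ref{tab:left} or Table~\ref{tab:small}. Each entry of Table~\ref{tab:left} satisfies \eqref{e:key}, so it suffices to justify these entries.

The bounds for $\mu(S)$ are values of $P(S)$, or are read from the Atlas for the linear groups. The bounds for $\kappa(S)$ are read from the Atlas, with the following exceptions. The class numbers of $\PSU_5(3)$, $\PSU_5(4)$ and $\PSU_7(2)$ are given by \cite{Mac}. We have $k(\Omega_9(3))\leq7.3\cdot3^4$ by \cite[Theorem 3.19]{FG}. For the other symplectic and orthogonal groups outside the Atlas, we list the class number of the matrix group $\Sp_{2\ell}(q)$ or $\Omega^\pm_{2\ell}(q)$, taking the larger value if there are two signs. These are coefficients of the generating functions in \cite[Section 3]{FG}.

Two entries need an argument. If $S=\PSU_4(5)$, a group between $S$ and $\Aut(S)$ contains $S$ or $\PGU_4(5)$ with index at most $2$. These have $97$ and $173$ classes by \cite{Mac}, so $\kappa(S)\leq346$.

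If $S=\POmega_8^+(3)$, then $k(S)=114$ and $\Out(S)=S_4$. By the Atlas, $S_4$ acts faithfully and transitively on the six classes of elements of order $15$, and likewise on the six classes of their fifth powers. In a faithful transitive action of degree six, every nontrivial element of $S_4$ moves at least four points. So \eqref{e:s} applies with $s=106$, and $\kappa(S)\leq5\cdot106+8=538$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:simple}}
Combine Lemmas~\ref{l:spor}, \ref{l:alt} and~\ref{l:lie}. Finitely many groups do not affect the asymptotic statement. \qed

\medskip

The twenty excluded groups are all in the Atlas, from which Table~\ref{tab:small} is extracted.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
$S$ & $\kappa(S)$ & nonstandard degrees $\leq2\kappa(S)$ & groups of these degrees, with class numbers\\
\hline
$A_5$ & 7 & none & \\
$A_6$ & 13 & none & \\
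$\PSL_2(7)$ & 9 & none & \\
$\PSL_2(11)$ & 13 & 11 & $S$: 8\\
$A_7$ & 15 & 15 & $S$: 9\\
$A_8$ & 22 & 35 & $S$: 14; \ $S.2$: 22\\
$\PSL_3(4)$ & $\leq28$ & 56 & between $S$ and $S.2^2$: at most 22\\
$\PSU_3(3)$ & 16 & 28 & $S$: 14; \ $S.2$: 16\\
$\PSU_3(5)$ & 34 & 50 & $S$: 14; \ $S.2$: 19\\
$\PSU_4(2)$ & 25 & 27, 36, 40, 45 & $S$: 20; \ $S.2$: 25\\
$\PSU_4(3)$ & 61 & 112 & $S.(2^2)_{122}$: 59; \ $S.D_8$: 61; \ others: at most 53\\
$\Sp_6(2)$ & 30 & 28, 36 & $S$: 30\\
$\Sp_8(2)$ & 81 & 120, 136 & $S$: 81\\
$\Omega_8^+(2)$ & 68 & 120, 135 & $S$: 53; \ $S.2$: 67\\
$\Omega_8^-(2)$ & 60 & 119 & $S$: 39; \ $S.2$: 60\\
$M_{11}$ & 10 & 11, 12 & $S$: 10\\
$M_{12}$ & 21 & 12 & $S$: 15\\
$M_{22}$ & 21 & 22 & $S$: 12; \ $S.2$: 21\\
$M_{23}$ & 17 & 23 & $S$: 17\\
$M_{24}$ & 26 & 24 & $S$: 26\\
\hline
\end{tabular}
\medskip
\caption{The groups excluded from \eqref{e:key}. In each degree listed, $S$ itself is primitive.}\label{tab:small}
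\end{table}

\begin{lemma}\label{l:input}
Let $S$ be a nonabelian simple group, and let $A$ be a nonstandard primitive group of degree $m$ with socle $S$.
\begin{enumerate}
\item If the action of $A$ is not in Table~\ref{tab:main}, then $2\kappa(S,A)<m$. If it is, then $\kappa(S,A)=k(A)$.
\item Independently of $A$, we have $2\kappa(S)<|S|^{1/2}$ unless $S$ is $A_5$, $A_6$, $\PSL_2(7)$ or $\PSL_2(11)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside Table~\ref{tab:small}, both parts follow from \eqref{e:key}. For the groups in that table, (2) is read from the second column. In (1) we may assume that $m\leq2\kappa(S)$, and we compare the last two columns. The pairs with $2\kappa(S,A)\geq m$ are precisely those of Table~\ref{tab:main}, and for them the maximum is attained at $A$.
\end{proof}

\section{The general case}\label{s:general}

We need two lemmas. The first isolates an argument from \cite{GG}.

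\begin{lemma}\label{l:wreath}
Let $N\leq D$ be finite groups, and let $N^t\leq G\leq D\wr S_t$. Then
\[
k(G)\leq\kappa(N,D)^t\cdot\min\{2^{t-1},5^{t/3}\}.
\]
\end{lemma}

\begin{proof}
Let $K_i$ consist of the elements of $G\cap D^t$ whose first $i$ coordinates are trivial. Projection to the $i$th coordinate identifies $K_{i-1}/K_i$ with a group between $N$ and $D$. So $k(K_0)\leq\kappa(N,D)^t$ by \eqref{e:gal}. The group $G/K_0$ embeds in $S_t$. It has at most $t$ classes if $t\leq3$, and at most $5^{(t-1)/3}$ classes if $t\geq4$, by \cite{GM}. Now apply \eqref{e:gal} once more.
\end{proof}

\begin{lemma}\label{l:diag}
Let $S$ be $A_5$, $\PSL_2(7)$, $A_6$ or $\PSL_2(11)$, and let $D=S^2.(\Out(S)\times S_2)$ be the full diagonal group. Then $2\kappa(S)<|S|^{2/3}$ and $2\kappa(S^2,D)<|S|$.
\end{lemma}

\begin{proof}
The first inequality follows from Table~\ref{tab:small}. For the second, put $k=k(S)$ and $o=|\Out(S)|$. Every nontrivial outer automorphism moves at least two classes of $S$. So a nontrivial element of $D/S^2$ that preserves the two factors fixes at most $(k-2)^2$ classes of $S^2$. An element that swaps the factors fixes at most $k$ classes, because a fixed class is determined by its first component. By \eqref{e:sum},
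\[
\kappa(S^2,D)\leq k^2+(o-1)(k-2)^2+ok.
\]
For $\PSL_2(7)$, $A_6$ and $\PSL_2(11)$ this is $64$, $152$ and $116$, in each case less than $|S|/2$. For $A_5$ the values of $\fix$ are at most $25,9,5,5$, and \eqref{e:four} gives $\kappa(S^2,D)\leq28<30$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
We have $S^r\leq G\leq\Aut(S)\wr S_r$. By the O'Nan--Scott theorem \cite{LPS}, one of the following holds.
\begin{itemize}
\item $G\leq A\wr S_r$ in product action and $n=m^r$, where $A$ is primitive of degree $m$ with socle $S$. This includes the almost simple case $r=1$.
\item $n=|S|^r$.
\item $r=ht$ with $h\geq2$, $n=|S|^{(h-1)t}$, and $G\leq\big(S^h.(\Out(S)\times S_h)\big)\wr S_t$.
\end{itemize}

\textbf{The bounds in (1).} Suppose that $G$ is not in product action with $A$ standard or in Table~\ref{tab:main}. We choose $N$, $D$, $t$ and a real number $w$ such that
\[
N^t\leq G\leq D\wr S_t,\qquad w^t\leq n,\qquad 2\kappa(N,D)<w.
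\]
In product action, take $(N,D,t,w)=(S,A,r,m)$ and use Lemma~\ref{l:input}(1). In the other cases $n\geq|S|^{r/2}$. If $S$ is not one of the four groups in Lemma~\ref{l:diag}, take $(S,\Aut(S),r,|S|^{1/2})$ and use Lemma~\ref{l:input}(2). For those four groups we use Lemma~\ref{l:diag}. If $n\geq|S|^{2r/3}$, take $(S,\Aut(S),r,|S|^{2/3})$. Otherwise $h=2$, and we take $(S^2,D,r/2,|S|)$ with $D$ as in that lemma.

Theorem~\ref{t:simple} shows that $\kappa(N,D)=O(w^{3/4})$ throughout. Thus the ratio $\log(2\kappa(N,D))/\log w$ is always less than $1$, and it is at most $4/5$ when $w$ is large. Only finitely many triples $(N,D,w)$ have $w$ below a given bound. So the supremum $\delta$ of these ratios is less than $1$. By Lemma~\ref{l:wreath},
\begin{equation}\label{e:final}
k(G)\leq\tfrac12\big(2\kappa(N,D)\big)^t\leq\tfrac12w^{\delta t}\leq\tfrac12n^\delta,
\end{equation}
which gives both assertions of (1).

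\textbf{The bound in (2)(i).} By Lemmas~\ref{l:input}(1) and~\ref{l:wreath}, it suffices to show that $5^{1/3}k(A)<m^{1.31}$. In Table~\ref{tab:main}, either $m=11$ and $k(A)\leq10$, in which case this is clear, or $m\geq12$ and $k(A)\leq5m/4$. In the latter case we use $\frac54\cdot5^{1/3}<2.14<12^{0.31}$.

\textbf{The bound in (2)(ii).} Let $A$ be of type (B), so $m=(q^d-1)/(q-1)$ with $q=p^f$. By Lemma~\ref{l:wreath}, it suffices to show that $2\kappa(S,A)\leq m^{1.9}$. If $d\geq3$, then \eqref{e:gal} and Theorem~\ref{t:fg} give
\[
2\kappa(S,A)\leq2f(q+5)q^{d-2}\leq\tfrac{14}3fm,
\]
and $\frac{14}3f\leq(q^2+q+1)^{0.9}\leq m^{0.9}$. If $d=2$ and $q\geq5$, then \eqref{e:gal} and Lemma~\ref{l:psl2} give $2\kappa(S,A)\leq2f(q+2)\leq(q+1)^{1.9}$. Finally, if $(d,q)=(2,4)$, then $2\kappa(S,A)\leq14<5^{1.9}$. \qed

\section{Further comments}\label{s:comments}

By \eqref{e:final}, the two estimates in Theorem~\ref{t:main}(1) can be merged into the single inequality $k(G)\leq n^\delta/2$, with no implied constant.

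The argument also recovers the sharper statement for almost simple groups in \cite[Theorem 1.2]{GG}. If $A$ is nonstandard of degree $m$ and is not in Table~\ref{tab:main}, then $k(A)<m/2$ by Lemma~\ref{l:input}, and $k(A)=O(m^{3/4})$ by Theorem~\ref{t:simple}. If $A$ is of type (B), then $k(A)\leq100q^{d-1}<100m$ by Theorem~\ref{t:fg}.

\end{document}
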